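# Decay of self-trapping and phase-slip counting in the damped double-well Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relaxation of a self-trapped condensate in a deep double well is studied analytically within the one-dimensional damped Gross-Pitaevskii equation. For weak interaction we prove that the condensate passes from $\pi$-mode self-trapping, through running-phase self-trapping and Josephson oscillations, to the ground state. The lifetimes and the total phase change are given by quadratures. We then treat an arbitrary fixed repulsive interaction, where the condensate changes shape as it relaxes. For small damping $\gamma$ the population imbalance is determined at all times with error $O(\gamma^2)$. The final phase difference is exactly the multiple of $2\pi$ nearest to $\theta_0-\gamma^{-1}\operatorname{artanh}z_0$, where $z_0$ and $\theta_0$ are the initial imbalance and phase difference, unless this number is within $O(\gamma)$ of a tie. The count is independent of the interaction strength and the shape of the wells. The results hold whenever the barrier is high enough for the given $\gamma$.

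## I. Introduction

Two condensates linked by tunneling form a bosonic Josephson junction. Besides Josephson oscillations, the junction supports macroscopic quantum self-trapping (MQST), in which the relative phase either stays near $\pi$ or runs [1]. Both self-trapping [2] and relaxation to a phase-locked state [3] have been observed.

Dissipation destroys self-trapping. Marino *et al.* described this by adding an Ohmic current to the two-mode model [4], and Pigneur and Schmiedmayer gave heuristic solutions of that model [5]. Zheng, Hao and Gu [6] integrated the damped time-dependent Gross-Pitaevskii (TDGP) equation numerically. They found that a $\pi$-mode state decays through the running-phase and Josephson regimes to the ground state. Bidasyuk *et al.* later showed, with a stochastic TDGP equation, that the decay is governed by a normal conductance fixed by the damping coefficient [7].

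Less has been proved. The two-mode approximation has been justified for undamped, weakly nonlinear dynamics [8], and adiabatic theorems are known for the undamped equation [9]. For the damped equation in a harmonic trap, Antonelli and Shakarov proved convergence to a stationary state along a sequence of times, and convergence to the ground state for energies below a conjectured gap [10]. These results do not say where a self-trapped state ends, how long it lives, or how often its phase slips.

In this paper we answer these questions for the full damped equation in a deep double well. Theorem 1 proves the sequence of regimes seen in Ref. [6] and makes it quantitative. Theorem 2, the main result, holds at any fixed repulsive interaction and gives the number of phase slips as an exact integer.

Section II sets up the model. Section III analyzes the damped phase space diagram. Section IV states and proves the two theorems, and Sect. V concludes.

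## II. The model

### A. The deep double well

Let $H=-\partial_x^2+V_\ell(x)$, where $V_\ell$ is even and continuous, with wells at $\pm\ell$. We assume

$$V_\ell(x)\ge c_0[1+(|x|-\ell)^2],\qquad V_\ell(\ell+y)\to U(y)\tag{1}$$

locally uniformly as $\ell\to\infty$. For example, let $v$ be smooth and even, with quadratic growth and exactly two global minima $\pm a$, both nondegenerate. Then $V_\ell(x)=1+(\ell/a)^2[v(ax/\ell)-v(a)]$ satisfies (1). The trap of Ref. [6] is such a $v$.

The single-well operator is $h=-\partial_y^2+U$. We write $\|\cdot\|$ for the $L^2$ norm, $\|\psi\|_H^2=\langle\psi,H\psi\rangle$ and $\|f\|_h^2=\langle f,hf\rangle$. The last two norms control the supremum norm. The *halves* of $\psi$ are $\psi_L(y)=\psi(-\ell-y)$ and $\psi_R(y)=\psi(\ell+y)$ for $y>-\ell$, extended by zero.

**Lemma 1.** *Let $\ell\to\infty$ along a sequence with $\|\psi\|_H$ bounded. Along a subsequence the halves converge, in $L^2$ and uniformly, to a pair $(\chi_L,\chi_R)$ with*

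$$\liminf\|\psi\|_H^2\ge\|\chi_L\|_h^2+\|\chi_R\|_h^2 .$$

*Every pair of finite $h$-norm is the limit, with equality, of functions that vanish near $x=0$.*

*Proof.* The $H^1$ bound gives locally uniform convergence of a subsequence. By (1), the mass at distance more than $M$ from the wells is $O(M^{-2})$, so $|\psi|^2=O(M^{-1})$ there by interpolation. The inequality follows from weak lower semicontinuity on $|y|<M$, with $M\to\infty$. For the converse, approximate $\chi_j$ by compactly supported functions. ∎

### B. The TDGP equation with dissipation

We use the damping of Choi, Morgan and Burnett [11] in its norm-preserving form [10,12]:

$$(i-\gamma)\partial_\tau\psi=G(\psi):=(H+g|\psi|^2-\mu[\psi])\psi ,\tag{2}$$

with $g,\gamma>0$, $\|\psi\|=1$ and $\mu[\psi]=\|\psi\|_H^2+g\|\psi\|_4^4$. This is the equation of Ref. [6] with the normalization maintained, up to a global phase. In the time $t=\tau/(1+\gamma^2)$, the energy $E=\|\psi\|_H^2+\frac g2\|\psi\|_4^4$ obeys

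$$\dot\psi=-(\gamma+i)G(\psi),\qquad \dot E=-2\gamma\|G(\psi)\|^2 .\tag{3}$$

The operator $(\gamma+i)H$ is sectorial with compact resolvent, and the nonlinearity is smooth on the form domain. Standard parabolic theory [13] therefore gives a unique global solution, which lies in the domain of $H$ and is differentiable in the form domain for $t>0$. Its orbit is precompact, and its limit points form a connected set of stationary states, $G=0$. Convergence of states is always meant up to a global phase.

A stationary state is an eigenfunction of $H+g|\psi|^2$. The eigenvalues are simple, so it is real up to a constant phase.

For normalized $\psi$ and $\tilde\psi=\psi+v$, direct expansion gives

$$E(\tilde\psi)-E(\psi)=2\operatorname{Re}\langle G(\psi),v\rangle+\langle v,(H+g|\psi|^2-\mu[\psi])v\rangle+\tfrac g2\big\||\tilde\psi|^2-|\psi|^2\big\|^2 .\tag{4}$$

Hence a positive stationary state is the unique ground state $\phi_+$. We also need the minimizer $\phi_-$ of $E$ among odd states, chosen nonnegative for $x<0$. It is stationary, and we call its energy $E_-$.

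### C. The imbalance and the phase difference

For $0\le n\le1$, let $u_n>0$ be the normalized minimizer of $\mathcal E_n(f)=\|f\|_h^2+\frac{gn}2\|f\|_4^4$. Let $\mu_n$ be its chemical potential. The energy of one well holding the fraction $n$ of the atoms is $e(n)=n\mathcal E_n(u_n)$. We define

$$n_j=\|\psi_j\|^2,\quad \theta_j=\arg\langle u_0,\psi_j\rangle,\quad z=n_L-n_R,\quad \theta=\theta_L-\theta_R,\tag{5}$$

and follow $\theta$ continuously in time.

The operator $L_-=h+gnu_n^2-\mu_n$ is nonnegative, with discrete spectrum and kernel spanned by $u_n$. For $n>0$, the operator $L_+=L_-+2gnu_n^2$ is positive and invertible. By the implicit function theorem, $u_n$ and $\mu_n$ are smooth in $n>0$, with $e'(n)=\mu_n$ and

$$L_+\partial_nu_n=(\partial_n\mu_n)u_n-gu_n^3,\qquad \partial_n\mu_n=\frac1{2n\langle u_n,L_+^{-1}u_n\rangle}>0 .\tag{6}$$

So $e$ is strictly convex, and $e(n_L)+e(n_R)\ge E_*+cz^2$ with $E_*=2e(1/2)$. Here and below, $c$ and $C$ are positive constants independent of $\gamma$, $\ell$ and $t$.

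## III. The phase space diagram

For weak interaction the dynamics will reduce to

$$a_L'=-(\gamma+i)\left(-\tfrac12a_R+\Lambda|a_L|^2a_L-\nu a_L\right)\tag{7}$$

and its mirror image. The prime is $d/ds$, and the real multiplier $\nu$ keeps $|a_L|^2+|a_R|^2=1$. This is the Landau-Lifshitz-Gilbert equation of an easy-plane spin in a transverse field. Averaging its energy loss over undamped orbits is a standard idea [14]. What we need is an error bound that holds up to the separatrix.

With $a_L/a_R=e^{\eta+i\theta}$ and $z=\tanh\eta$, Eq. (7) becomes

$$(\eta+i\theta)'=-(\gamma+i)\,[\Lambda\tanh\eta+\sinh(\eta+i\theta)] .$$

Put $b=1/\Lambda$ and $w=\sqrt{1-z^2}\,e^{i\theta}$. Then

$$w'=-i\Lambda z(w+b)+\gamma[1+(\Lambda z^2-\operatorname{Re}w)w] .$$

In the polar coordinates $w+b=re^{i\alpha}$ this reads

$$\frac{r'}r=\gamma(\Lambda z^2+b\sin^2\alpha),\qquad \alpha'=-\Lambda z-\gamma(r-b\cos\alpha)\sin\alpha ,\tag{8}$$

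where

$$z^2=1-(r+b)^2+4br\cos^2(\alpha/2).\tag{9}$$

The undamped orbits are the curves of constant $r$. For $\Lambda>2$ they fall into three regimes.

1. For $0<r<b$, we have $z\ne0$ and $\cos\theta<0$. This is $\pi$-mode MQST.
2. For $b<r<1-b$, we have $z\neq0$ and the orbit encircles $w=0$. This is running-phase MQST.
3. For $1-b<r<1+b$, the phase never equals $\pi$. These are Josephson oscillations.

By (8), $r$ increases strictly except at $r=0$ and at $w=\pm1$. The linearization at $w=-1$ has determinant $-(1+\gamma^2)(\Lambda-1)$, so this point is a hyperbolic saddle. At $w=1$ the exponents are

$$-\tfrac12\gamma(\Lambda+2)\pm i\sqrt{\Lambda+1-\gamma^2\Lambda^2/4},$$

so this point is a sink.

Call a point *regular* if it lies neither on the stable manifold of the saddle nor on an orbit through a pole $w=0$. This excludes finitely many curves. With $z>0$ given by (9), define

$$\rho=z+\frac{b^2\sin^2\alpha}z,\qquad D(r)=\int_0^{2\pi}\rho\,d\alpha,\qquad P(r)=\int_0^{2\pi}\frac{d\alpha}z .$$

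**Lemma 2.** *Let $\Lambda>2$, and start from a regular point with $z>0$ and $0<r_0<b$. Then $r$ increases to $1+b$. For small $\gamma$, each level $r_1\in(r_0,1-b-\gamma]$ is reached at time*

$$s_1=\frac b\gamma\int_{r_0}^{r_1}\frac{P(r)}{rD(r)}\,dr+O\!\left(\ln\frac1\gamma\right),\tag{10}$$

*and the total phase change is*

$$\theta(0)-\theta(\infty)=\frac{2\pi}\gamma\int_b^{1-b}\frac{dr}{rD(r)}+O(1).\tag{11}$$

*The error constants depend only on $\Lambda$ and $r_0$.*

*Proof.* Since $r$ is a strict Lyapunov function, the orbit tends to $w=\pm1$, and regularity excludes $w=-1$.

Let $r_0\le r<1-b$ and $\epsilon=1-b-r$. By (9), $z^2\ge\epsilon+c\cos^2(\alpha/2)$, so $|\sin\alpha|\le Cz$. Hence $\alpha'=-\Lambda z[1+O(\gamma)]$ uniformly up to the separatrix, and

$$\frac{dr}r=\gamma[1+O(\gamma)]\rho\,|d\alpha|,\qquad ds=[1+O(\gamma)]\frac bz|d\alpha| .$$

The same bound on $z$, together with $|\partial_rz|\le1/z$, gives

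$$\rho\le C,\quad D\ge c,\quad |\partial_r\rho|\le \frac Cz,\quad P\le C(1+|\ln\epsilon|),\quad \int_0^{2\pi}\frac{d\alpha}{z^3}\le \frac C\epsilon .$$

For $k=1$ or $k=b/z$, put $\bar k=\int_0^{2\pi}k\,d\alpha$ and $S(r,\alpha)=\int_0^\alpha(k-\bar k\rho/D)\,d\alpha$. The function $S$ is periodic in $\alpha$. Along the orbit,

$$\int k\,|d\alpha|=\frac1\gamma\int[1+O(\gamma)]\frac{\bar k}{rD}\,dr-[S]+\int\partial_rS\,dr ,$$

where $[S]$ is the change in $S$ between the endpoints.

For $k=b/z$ we have $S=O(P)$ and $\partial_rS=O(\epsilon^{-1}+P^2)$, which gives (10). For $k=1$ we have $S=O(1)$ and $\partial_rS=O(P)$, which is integrable up to $r=1-b$. So during the second regime $\alpha$ decreases by the right side of (11).

In that regime $\theta-\alpha=\arg(r-be^{-i\alpha})$ stays in $(-\pi/2,\pi/2)$. In each of the other two regimes $\theta$ changes by at most $2\pi$. This proves (11). ∎

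## IV. The dissipation effect

### A. Weak interaction

Let $\lambda_0<\lambda_1<\lambda_2<\dots$ be the eigenvalues of $H$, and put $2\kappa=\lambda_1-\lambda_0$. For a state $\psi$, define $w$ and $r$ from (5) as in Sect. III.

**Theorem 1.** *Fix $\Lambda>2$ and $\gamma>0$, and set $g=2\kappa\Lambda/\|u_0\|_4^4$. Take initial states such that, as $\ell\to\infty$, $E(\psi_0)-\lambda_0\to0$ and $(w,z)$ tends to a point as in Lemma 2.*

*Then $(w,z)$, as a function of $s=2\kappa t$, converges to the orbit of Lemma 2 uniformly on $0\le s<\infty$. For all large $\ell$, the solution of (2) crosses the three regimes in order and converges to $\phi_+$. For small $\gamma$ and large $\ell$, it obeys (10) and (11).*

The energy condition holds for every superposition of $\phi_+$ and $\phi_-$, which are the initial states used in Ref. [6].

*Proof.* By Lemma 1 and the min-max principle, $\lambda_0$ and $\lambda_1$ both tend to the lowest eigenvalue of $h$, while $\lambda_2-\lambda_1\ge c$. In particular $g\to0$.

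Let $\varphi_0>0$ and $\varphi_1$ be the two lowest eigenfunctions, with $\varphi_1>0$ for $x<0$. Put $\varphi_{L,R}=(\varphi_0\pm\varphi_1)/\sqrt2$. By Lemma 1 and parity, their halves tend to $(u_0,0)$ and $(0,u_0)$.

Write $\psi=a_L\varphi_L+a_R\varphi_R+q$, with $q$ orthogonal to both. Since $E$ decreases,

$$\|q(t)\|^2\le\frac{E(\psi_0)-\lambda_0}{\lambda_2-\lambda_0}\to0$$

uniformly in $t$. Also $\psi$ is uniformly bounded, so

$$\langle\varphi_j,|\psi|^2\psi\rangle=\|u_0\|_4^4\,|a_j|^2a_j+o(1).$$

Projecting (3) on $\varphi_j$ therefore gives (7) with an error $o(1)$, uniformly in $s$. The multiplier $\nu$ drops out of the motion of $(a_L:a_R)$ on the Bloch sphere. This Bloch vector differs from $(w,z)$ by $o(1)$.

Gronwall's inequality gives convergence on bounded intervals of $s$. The limit orbit ends at a hyperbolic sink, and a small neighborhood of the sink traps the perturbed orbit too. So the convergence is uniform for all $s$. The limiting $r$ is strictly increasing and the limiting $w$ stays away from zero. Hence the crossing times and the continuous phase converge as well.

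It remains to identify a limit point $\phi$ of $\psi(t)$. It is stationary and, up to a phase, within $o(1)$ of $\varphi_0$. Let $\chi>0$ be the normalized lowest eigenfunction of $H+g|\phi|^2$. Along subsequences, its halves tend to $(c_Lu_0,c_Ru_0)$ with $c_j\ge0$ and $c_L^2+c_R^2=1$. Thus $|\langle\chi,\phi\rangle|\ge2^{-1/2}-o(1)$.

Both functions are eigenfunctions of the same operator, so $\phi$ is a multiple of $\chi$. It is therefore the ground state. ∎

### B. Arbitrary interaction

Now let $g>0$ be fixed, so that the profile in each well depends on its population. Let $m(z)=\mu_{(1+z)/2}-\mu_{(1-z)/2}$, and let $\zeta(t)$ solve

$$\dot\zeta=-\gamma(1-\zeta^2)\,m(\zeta),\qquad\zeta(0)=z_0 .\tag{12}$$

**Theorem 2.** *Fix $g>0$ and $z_*<1$. There are $C,\gamma_0>0$ such that, for each $0<\gamma\le\gamma_0$, the following holds for all sufficiently large $\ell$. Let $\psi_0$ be any normalized state whose imbalance $z_0$ and populations $n_j$ satisfy*

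$$|z_0|\le z_*,\qquad E(\psi_0)\le e(n_L)+e(n_R)+\gamma^2 .\tag{13}$$

*Let $\theta_0$ be its phase difference, and put*

$$\Theta=\theta_0-\frac1\gamma\operatorname{artanh}z_0 .\tag{14}$$

*(a) For all $t\ge0$, $|z(t)-\zeta(t)|\le C\gamma^2$. For $t\le\gamma^{-2}$,*

$$|\theta(t)-\Theta-\gamma^{-1}\operatorname{artanh}\zeta(t)|\le C\gamma .$$

*(b) The solution converges to $\phi_+$ or $\phi_-$, and $|\theta(\infty)-\Theta|\le\pi+C\gamma$.*

*(c) If $\Theta$ is farther than $C\gamma$ from every odd multiple of $\pi$, the limit is $\phi_+$, and $\theta(\infty)$ is the multiple of $2\pi$ nearest to $\Theta$.*

Condition (13) says that each well starts near its own ground state. By Lemma 1, such states exist for every $z_0$ and $\theta_0$.

Part (a) gives the lifetime of self-trapping. The imbalance falls from $z_0$ to a fixed $z_1\in(0,z_0)$ in the time

$$\frac1\gamma\int_{z_1}^{z_0}\frac{dz}{(1-z^2)\,m(z)}+O(\gamma).$$

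The barrier does not appear, because $\mu[\psi]$ acts as a reservoir shared by the two wells. In (14), the interaction and the shape of the wells drop out as well.

A similar relation between azimuth and polar angle is known for a damped spin in an axial field [15]. Here it must be shown to survive the excitation of all higher modes, with an error much smaller than one slip. We prove this in Sect. IV C and treat the final locking of the phase in Sect. IV D.

### C. Two separated condensates

Consider the limiting system

$$\dot\chi_j=-(\gamma+i)(h+g|\chi_j|^2-\mu)\chi_j,\qquad j=L,R,\tag{15}$$

where $\mu(t)$ keeps $n_L+n_R=1$. It is well posed for the same reasons as (3). Let $F\ge0$ be its energy minus $e(n_L)+e(n_R)$.

**Lemma 3.** *If $|z_0|\le z_*$, $F(0)\le\gamma^2$ and $\gamma$ is small, then*

$$F+\gamma^2z^2\le C\gamma^2e^{-c\gamma t}.\tag{16}$$

*Both estimates of Theorem 2(a) hold for (15) at all times.*

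The proof uses modulation about the ground state, in the manner of Weinstein [16], and a corrected energy.

*Proof.* We work on the maximal interval on which $F\le\gamma$ and $|z|\le(1+z_*)/2$. Step 3 shows that this interval is unbounded.

*Step 1: exact equations.* Write $\chi_j=\sqrt{n_j}\,e^{i\beta_j}f_j$ with $\|f_j\|=1$. Put

$$\nu_j=\|f_j\|_h^2+gn_j\|f_j\|_4^4,\qquad G_j=(h+gn_j|f_j|^2-\nu_j)f_j .$$

Then $\mu=n_L\nu_L+n_R\nu_R$. Choosing $\dot\beta_j=\mu-\nu_j$ turns (15) into

$$\dot f_j=-(\gamma+i)G_j,\qquad \dot n_j=2\gamma n_j\dot\beta_j .$$

Set $\delta_j=\nu_j-\mu_{n_j}$, $\delta=\delta_L-\delta_R$ and $\eta=\operatorname{artanh}z$. It follows that

$$\dot\eta=\gamma(\dot\beta_L-\dot\beta_R)=-\gamma(m+\delta).\tag{17}$$

The energy decreases at the rate $2\gamma\big[\sum_jn_j\|G_j\|^2+n_Ln_R(m+\delta)^2\big]$. Also $\frac d{dt}[e(n_L)+e(n_R)]=-2\gamma n_Ln_Rm(m+\delta)$. Subtracting,

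$$\dot F=-2\gamma\sum_jn_j\|G_j\|^2-2\gamma n_Ln_R(m\delta+\delta^2).\tag{18}$$

*Step 2: expansion in one well.* Drop the index $j$, and write $u=u_n$ and $u'=\partial_nu_n$. Decompose $f=e^{i\sigma}(u+\xi)$, with $\sigma=\arg\langle u,f\rangle$ and $\xi=\xi_1+i\xi_2$. Then

$$\langle u,\xi_2\rangle=0,\qquad\langle u,\xi_1\rangle=-\|\xi\|^2/2 .$$

By the single-well form of (4) and the spectral gap of $L_-$, the excess $\mathcal E_n(f)-\mathcal E_n(u)$ is bounded above and below by multiples of $\|\xi\|_h^2$. The same therefore holds for $F$ and the sum of $\|\xi\|_h^2$ over the two wells. Expanding,

$$\delta_j=2gn\langle u^3,\xi_1\rangle+O(\|\xi\|_h^2),\tag{19}$$

$$\tilde G:=e^{-i\sigma}G_j=L_+\xi_1+iL_-\xi_2-\delta_ju+O(\|\xi\|_h^2),\tag{20}$$

with the last remainder measured in $L^2$. Pairing (20) with $\xi$ gives $\operatorname{Re}\langle\xi,\tilde G\rangle\ge c\|\xi\|_h^2$. Hence $\sum_jn_j\|G_j\|^2\ge cF$.

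The imaginary part of the equation for $f$ is

$$\dot\xi_2=-\operatorname{Re}\tilde G-\gamma\operatorname{Im}\tilde G-\dot\sigma(u+\xi_1).\tag{21}$$

First pair (21) with $u$. Since $\langle f,G_j\rangle=0$, we have $\langle u,\tilde G\rangle=-\langle\xi,\tilde G\rangle=O(F)$. Also $\langle u,\dot\xi_2\rangle=-\dot n\langle u',\xi_2\rangle$ and $\dot n=O(\gamma)$. Thus

$$\dot\sigma=O(F+\gamma\sqrt F).\tag{22}$$

Next pair (21) with $u'$. Using $\langle u,u'\rangle=0$, (6) and (20), we find

$$\frac d{dt}\langle u',\xi_2\rangle=g\langle u^3,\xi_1\rangle+O(F+\gamma\sqrt F).$$

Let $K_j=2n\langle u',\xi_2\rangle$ and $K=K_L-K_R$. Comparison with (19) gives

$$K=O(\sqrt F),\qquad \dot K=\delta+O(F+\gamma\sqrt F).\tag{23}$$

So the term of (18) that is linear in the excitation is, to leading order, a time derivative.

*Step 3: the corrected energy.* Let $p=n_Ln_Rm$, a smooth function of $z$ with $|p|\le C|z|$. By (17), $|\dot p|\le C\gamma(|z|+\sqrt F)$. Discard the negative $\delta^2$ term in (18) and use (23). For small $\gamma$,

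$$\begin{aligned}\frac d{dt}(F+2\gamma pK)&\le-c\gamma F+C\gamma|z|F+C\gamma^2(|z|\sqrt F+F)\\&\le-\tfrac c2\gamma F+C\gamma|z|F+C\gamma^3z^2 .\end{aligned}$$

By (6), $zm(z)\ge cz^2$. So (17) also gives

$$\frac d{dt}z^2\le-c\gamma z^2+C\gamma F .\tag{24}$$

Define $Q=F+2\gamma pK+A\gamma^2z^2$, taking first $A$ large and then $\gamma$ small. Then $Q$ is comparable to $F+\gamma^2z^2$, and

$$\dot Q\le\gamma(-c+C|z|)\,Q .$$

Since $F\le\gamma$, Eq. (24) gives $|z|\le|z_0|e^{-c\gamma t}+C\sqrt\gamma$. The first term contributes a bounded amount to $\gamma\int|z|\,dt$, and the second is absorbed in $-c$. As $Q(0)\le C\gamma^2$, we obtain (16).

For small $\gamma$ these bounds strictly improve the two assumed at the start. Hence they hold for all time.

*Step 4: imbalance and phase.* Put $\tilde\eta=\eta+\gamma K$. By (16), (17) and (23),

$$\dot{\tilde\eta}=-\gamma\, m(\tanh\tilde\eta)+O(\gamma^3e^{-c\gamma t}).$$

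The function $\operatorname{artanh}\zeta$ solves this equation without the remainder, and $m\circ\tanh$ is increasing. So the distance between the two solutions is at most its initial value $|\gamma K(0)|$ plus the integral of the remainder. Both are $O(\gamma^2)$, and therefore

$$\eta(t)=\operatorname{artanh}\zeta(t)+O(\gamma^2).$$

Finally, $\theta_j=\beta_j+\sigma_j+O(\sqrt F)$. By (16) and (22), the total variation of $\sigma_j$ is $O(\gamma)$. Integrating (17) gives

$$\theta(t)-\theta_0=\frac{\eta(t)-\eta(0)}\gamma+O(\gamma).\qquad∎$$

### D. The locking of the phase

At late times tunneling decides the outcome, however weak it is. The next lemma controls this stage without any estimate of the tunneling amplitude.

By Lemma 1, $E_-\to E_*$ as $\ell\to\infty$. Let $\mathcal S$ be the set of normalized states with $E\le E_*+\varepsilon_0$.

**Lemma 4.** *There is $\varepsilon_0>0$ such that, for all large $\ell$, the following hold for $\psi\in\mathcal S$ in the domain of $H$.*

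*(i) $|\langle u_0,\psi_j\rangle|\ge c$ and $E(\psi)-E_-\le C\|G(\psi)\|^2$.*

*(ii) If $\theta\equiv\pi \pmod{2\pi}$, then $E(\psi)\ge E_-$.*

*(iii) Up to a phase, the only stationary states in $\mathcal S$ are $\phi_+$ and $\phi_-$.*

*Proof.* Suppose that $\ell\to\infty$ and $E(\psi)\le E_*+o(1)$. Write $u=u_{1/2}$. By Lemma 1 and the strict convexity of $e$, the halves tend along a subsequence to $e^{i\theta_j}u/\sqrt2$. Consequently $\mu[\psi]=E+\frac g2\|\psi\|_4^4\to\mu_{1/2}$. This also proves the first bound in (i).

We claim that if $\psi,\tilde\psi\in\mathcal S$ have the same phases $\theta_L$ and $\theta_R$, then $v=\tilde\psi-\psi$ satisfies

$$E(\tilde\psi)\ge E(\psi)+2\operatorname{Re}\langle G(\psi),v\rangle+c\|v\|^2 .\tag{25}$$

If not, there is a sequence of pairs as above for which the sum of the last two terms of (4), divided by $\|v\|^2$, has upper limit at most zero. The two states have the same limit, so $v\to0$ uniformly.

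The functions $v/\|v\|$ are then bounded in $\|\cdot\|_H$. Along a subsequence their halves tend to $e^{i\theta_j}\xi^j$, with $\sum_j\|\xi^j\|^2=1$. Equality of the phases gives $\operatorname{Im}\langle u_0,\xi^j\rangle=0$. Lemma 1 gives

$$\sum_j\left[\langle\xi^j,L_-\xi^j\rangle+g\|u\operatorname{Re}\xi^j\|^2\right]\le0 .$$

So each $\xi^j$ is an imaginary multiple of $u$. The phase condition forces $\xi^j=0$, a contradiction. This proves (25).

Given $\psi$, let $\tilde\psi$ equal $e^{i\theta_L}|\phi_-|$ for $x<0$ and $e^{i\theta_R}|\phi_-|$ for $x>0$. Because $\phi_-(0)=0$, this state has energy exactly $E_-$ *whatever the two phases are*. Inserting it in (25) and minimizing over $\|v\|$ gives (i).

If $\theta\equiv\pi$, then $\tilde\psi$ is a multiple of $\phi_-$ and is stationary. Exchanging the two states in (25) gives (ii).

A stationary state is real up to a phase, so it has $\theta\equiv0$ or $\pi$. Compare it with the multiple of $\phi_+$ or $\phi_-$ that has the same phases. Adding (25) to its exchanged version gives $v=0$, which proves (iii). ∎

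*Proof of Theorem 2.* Fix a small $\gamma$ and put $T=\gamma^{-2}$.

*Times up to $T$.* Take any sequence $\ell\to\infty$ of initial states satisfying (13). By (3), both $\|\psi(t)\|_H$ and $\int_0^\infty\|\dot\psi\|^2dt$ are bounded. By Lemma 1 and the Arzelà-Ascoli theorem, the halves converge along a subsequence in $C([0,T];L^2)$ to a pair $\chi_j$. We may also assume that $\mu[\psi(t)]$ converges weakly to a bounded function $\bar\mu(t)$.

Testing against compactly supported functions shows that the $\chi_j$ solve (15) with multiplier $\bar\mu$. Since $\dot\chi_j$ is square integrable in space and time, so is $h\chi_j$. The identity $n_L+n_R=1$ then identifies $\bar\mu$ with the multiplier in (15). Lower semicontinuity gives $F(0)\le\gamma^2$, so Lemma 3 applies.

Because $E=\mu-\frac g2\|\psi\|_4^4$, the integral of $E$ over $[T-1,T]$ converges as well. This integral bounds $E(T)$ from above. By (16), its limit is at most $E_*+Ce^{-c/\gamma}$.

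The sequence was arbitrary. Hence, for all large $\ell$ and all states satisfying (13), part (a) holds on $[0,T]$, and

$$E(T)\le E_*+\gamma^4,\qquad|\theta(T)-\Theta|\le C\gamma .\tag{26}$$

*Times after $T$.* The solution now stays in $\mathcal S$. By Lemma 1, $E\ge E_*+cz^2-o(1)$ there. So (26) gives $|z|\le C\gamma^2$ for large $\ell$. Since $\zeta(T)$ is exponentially small, this completes (a). By Lemma 4(iii), the solution converges to $\phi_+$ or $\phi_-$.

Let $t_1=\inf\{t\ge T:E<E_-\}$, possibly infinite. On $[T,t_1)$ we use the length estimate of Łojasiewicz and Simon [17]. While $E>E_-$, Eq. (3) and Lemma 4(i) give

$$\frac d{dt}\sqrt{E-E_-}\le-c\gamma\|G\|,\qquad|\dot\theta|\le C\|G\| .$$

On any interval where $E=E_-$, the solution is at rest. For large $\ell$ we have $E_-\ge E_*-\gamma^4$, so

$$\int_T^{t_1}|\dot\theta|\,dt\le\frac C\gamma\sqrt{2\gamma^4}\le C\gamma .$$

Thus $\theta(t_1)=\Theta+O(\gamma)$. There are two cases.

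If $t_1=\infty$, then $\theta(\infty)=\Theta+O(\gamma)$. The limit can be $\phi_-$ only if $\Theta$ is within $C\gamma$ of an odd multiple of $\pi$.

If $t_1<\infty$, then $E<E_-$ at all later times, and the limit is $\phi_+$. By Lemma 4(ii), $\theta$ never again meets an odd multiple of $\pi$. It therefore tends to a multiple of $2\pi$ within distance $\pi$ of $\theta(t_1)$.

The two cases together give (b) and (c). ∎

Some exception in (c) is unavoidable. Among states that tend to $\phi_+$, the value $\theta(\infty)$ is locally constant by Lemma 4(ii). Yet it changes by $2\pi$ when $\theta_0$ is increased continuously by $2\pi$. So some intermediate state must tend to $\phi_-$.

## V. Conclusion

We have determined how a self-trapped condensate relaxes under the damped TDGP equation in a deep double well. For weak interaction, the three-stage decay found numerically in Ref. [6] is now a theorem, with lifetimes given by (10) and total phase change by (11).

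For any fixed repulsive interaction, the imbalance follows (12), and the final phase is the multiple of $2\pi$ nearest to

$$\theta_0-\frac1{2\gamma}\ln\frac{n_L(0)}{n_R(0)},$$

outside windows of width $O(\gamma)$ around the ties. Within this model, counting phase slips therefore measures $\gamma$ without knowledge of the interaction or the trap. The logarithm also distinguishes this damping from a constant Ohmic conductance [4], for which the accumulated phase at negligible tunneling is linear in the initial imbalance.

Both theorems take the barrier high at fixed $\gamma$, and the required height is not explicit. They do not certify a particular finite barrier, such as the one simulated in Ref. [6]. The intermediate range $\kappa\ll g\ll1$ and thermal noise are not treated.
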